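\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\nh}{\hat{\mathbf n}}
\newcommand{\xb}{\bar x}
\newcommand{\tb}{\bar t}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-loop evolution of spin alignment and of the leading\\
power correction in heavy-quark fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take the description of hadronization in heavy-quark fragmentation from the large-$\beta_0$ limit to planar QCD, and extend it to hadrons in a definite spin state. Perturbative radiation affects hadronization through the direction of the parton that is colour-connected to the heavy quark. We compute the kernel that evolves this direction to two loops, in closed form. Its Legendre moments are the anomalous dimensions of all multipoles. Together with a one-loop coefficient, exact in the moment index $N$, they give next-to-leading logarithmic accuracy. The quadrupole shows that the Falk--Peskin alignment is not a constant of the heavy-quark limit: for four light flavours it vanishes as $\alpha_s(m/N)^{18/25}$. The dipole gives the two-loop running of the leading power correction $N\Lambda/m$.
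\end{abstract}

\section{Introduction}

The fragmentation function $D_H(z,m^2)$ gives the probability that a quark of mass $m$ ends up in a hadron $H$ with a fraction $z$ of its light-cone momentum. It is a matrix element of two quark fields, each with a Wilson line along a lightlike vector $n$~\cite{CS}. Its moments,
\begin{equation}
\tilde D_H(N)=\int_0^1dz\,z^{N-1}D_H(z,m^2),
\end{equation}
multiply process-dependent coefficient functions in single-inclusive cross sections~\cite{MN}. We consider the non-singlet function. Its factorization scale cancels in all ratios below and is not displayed.

Gardi and Cacciari~\cite{GC}, building on~\cite{JR,NW}, showed that hadronization at large $N$ is governed by the scale $m/N$. From the renormalons of the Sudakov exponent in the large-$\beta_0$ limit they obtained
\begin{equation}
\tilde D(N)=\tilde D_{\PT}(N)\exp\Big\{-\epsilon_1\frac{N\Lambda}{m}
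-\epsilon_3\Big(\frac{N\Lambda}{m}\Big)^3-\dots\Big\},
\label{GCform}
\end{equation}
with constant $\epsilon_k$. The first term shifts the spectrum rigidly. The perturbative factor has since been computed to two loops~\cite{MM}, and its logarithms have been resummed to high accuracy~\cite{G05,FFKM,BCS}. The factorization has been recast in heavy-quark effective theory (HQET)~\cite{Neubert,FFKM}, where the non-perturbative function is an input.

Eq.~(\ref{GCform}) has two limitations. First, the large-$\beta_0$ limit cannot see the anomalous dimensions of non-perturbative matrix elements. For massless event shapes these are now known to modify the linear power correction, and they have been resummed at leading logarithmic accuracy~\cite{MST,DH,FC,CL}. Second, (\ref{GCform}) is summed over spin. Excited heavy mesons are produced aligned~\cite{Belle}, and the alignment is described by the parameters of Falk and Peskin~\cite{FP}. These are used as mass-independent constants, and the most recent analysis identifies them with bare HQET matrix elements~\cite{vK}. We are not aware of a calculation of their evolution.

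We address both points with one calculation, at next-to-leading logarithmic (NLL) accuracy. The method is that of non-global evolution~\cite{DS,BMS}, and the reduction to colour dipoles is close in spirit to~\cite{FC}. The non-global kernel is known to two loops for massless partons~\cite{CH,BDM,BRX} and has been used at one loop for massive ones~\cite{BBF}. The two-loop radiation density of a massive dipole, inclusive over the correlated partons, was computed in~\cite{Bason}. We need a different quantity, which is differential in the direction of the parton next to the heavy quark in colour.

Throughout we take $N_c\to\infty$ at fixed $\rho=n_f/N_c$, where $n_f$ counts the light flavours~\cite{Ven}. Additional heavy pairs are then absent. We write
\begin{equation}
a=\frac{\alpha_sN_c}{2\pi},\qquad \frac{da}{d\ln\mu}=-2a^2(b_0+b_1a),\qquad
b_0=\frac{11}{6}-\frac{\rho}{3},\qquad b_1=\frac{17}{6}-\frac{13\rho}{12}.
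\end{equation}

\section{Asymptotic Scaling}
\label{scaling}

We work in the rest frame of the hadron, with velocity $v=(1,\mathbf 0)$ and $n=(1,\nh)$. Let $H$ be a meson doublet whose light degrees of freedom have spin $j$. As in~\cite{FP}, excited states are treated as narrow. We sum over the heavy-quark spin and denote by $D_{H,\lambda}$ the fragmentation function for light helicity $\lambda$ along $\nh$. Its multipoles are
\begin{equation}
D_H^{(L)}=\sum_\lambda\langle j\lambda;L0|j\lambda\rangle\,D_{H,\lambda},\qquad L=0,2,\dots,\quad L\le2j .
\end{equation}
The monopole is the unpolarized function. For $j=3/2$ the Falk--Peskin parameter $w_{3/2}$ is the probability of $|\lambda|=3/2$, so that $2w_{3/2}-1=\sqrt5\,\tilde D_H^{(2)}/\tilde D_H^{(0)}$.

For large $m$ and $N$ the moments are the product of a spin-independent hard factor and the HQET function~\cite{JR,GC,Neubert}
\begin{equation}
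S_{H,\lambda}(\nu)=\frac1{N_c}\sum_X e^{-\nu\,n\cdot k_X}\,
\big|\langle H_\lambda X|O_n|0\rangle\big|^2,\qquad \nu=N/m .
\label{S}
\end{equation}
Here $O_n$ creates a static quark and a lightlike Wilson line along $n$, and $k_X$ is the momentum of all other hadrons.

It is tempting to expand (\ref{S}) in powers of $\nu\Lambda$ with constant coefficients. The radiation pattern shows why this fails. A soft gluon of energy $E$, at an angle $\theta$ to $\nh$, is emitted with probability
\begin{equation}
a\,\frac{dE}{E}\,dx\,w(x),\qquad w(x)=\frac{1-x}{x},\qquad x=\frac{1-\cos\theta}{2}.
\label{pattern}
\end{equation}
After the emission the heavy quark is colour-connected to the gluon, and the axis along which it hadronizes has turned by $\theta$. This happens at a finite rate per unit of $\ln E$, over the whole range $\Lambda\ll E\ll m/N$. Any quantity that remembers the axis therefore depends logarithmically on $m/N$.

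We shall show that for $1\le N\ll m/\Lambda$
\begin{equation}
\frac{\tilde D_H^{(L)}(N)}{\tilde D_{\PT}(N)}=\hat\chi_{H,L}\,U_L(N)+O\Big(\frac{N\Lambda}{m}\Big),
\label{resA}
\end{equation}
and that the unpolarized function, summed over hadrons, obeys for $1\ll N\ll m/\Lambda$
\begin{equation}
\frac{\tilde D(N)}{\tilde D_{\PT}(N)}=1-\frac Nm\Big[\hat{\mathcal P}\,U_1(N)-\Lb\Big]
+O\Big(\frac{\Lambda}{m},\frac{N^2\Lambda^2}{m^2}\Big).
\label{resB}
\end{equation}
Error terms are understood up to logarithms. The constants $\hat\chi_{H,L}$ and $\hat{\mathcal P}$ are independent of $m$ and $N$, and $\Lb$ is the mean difference between the hadron and quark masses. The functions $U_L$ are perturbative, with $U_0=1$. They are given to NLL accuracy in Eq.~(\ref{U}).

\section{Factorization}
\label{fact}

We use two standard properties of QCD as input.
\begin{itemize}
\item[(i)] At leading power, partons with energies much larger than $\Lambda$ act on long-distance fields as lightlike Wilson lines along their directions~\cite{CH,BNRS}.
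\item[(ii)] For $N_c\to\infty$, different colour orderings do not interfere and expectation values of products of Wilson loops factorize~\cite{MaMi,BMS}.
\end{itemize}

Consider a colour-ordered partonic final state. We call the parton adjacent to the heavy quark its \emph{partner}, and denote its direction by $\nh_1$. If nothing is radiated, $\nh_1=\nh$. By (i) and (ii) the long-distance matrix element is a product over colour dipoles. Nothing is measured on the dipoles that do not contain the heavy quark, so each of them gives unity. What remains is the spin density matrix
\begin{equation}
R_H(\nh_1)_{\lambda\lambda'}=\frac1{N_c}\sum_X
\langle H_\lambda X|O_{n_1}|0\rangle\langle0|O_{n_1}^\dagger|H_{\lambda'}X\rangle .
\end{equation}
It does not depend on the energy of the partner. It is also the same for a gluon and an antiquark, since either supplies one antifundamental line.

The matrix $R_H(\nh_1)$ is invariant under rotations about $\nh_1$. By the addition theorem, its rank-$L$ component along $\nh$ is $\chi_{H,L}P_L(\nh\cdot\nh_1)$, where $\chi_{H,L}$ is the component along $\nh_1$ and $P_L$ is a Legendre polynomial. Hence, at leading power,
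\begin{equation}
\tilde D_H^{(L)}(N)=\tilde D_{\PT}(N)\,C_L(N,\mu)\,\chi_{H,L}(\mu),\qquad
C_L=\big\langle P_L(\nh\cdot\nh_1)\big\rangle_N .
\label{factL}
\end{equation}
The average runs over partonic final states with weight $z^{N-1}$. It is collinear safe, but it is not soft safe, because an arbitrarily soft gluon can become the partner. Its infrared poles cancel against the ultraviolet poles of $\chi_{H,L}$. There is only one matrix element for each $H$ and $L$, so the renormalization is multiplicative to all orders:
\begin{equation}
\frac{d\ln\chi_{H,L}}{d\ln\mu}=-\frac{d\ln C_L}{d\ln\mu}=-\Gamma_L(a),\qquad
\Gamma_L=a\gamma_L^{(1)}+a^2\gamma_L^{(2)}+\dots
\label{RG}
\end{equation}
Since $C_L$ does not refer to the hadron, $\Gamma_L$ depends only on $L$. Since $C_0=1$, the fragmentation probabilities $\chi_{H,0}$ do not evolve.

The linear power correction is the case $L=1$ of the same structure. To see this, sum (\ref{S}) over the stable hadrons, set $\nu=i\tau$, and translate the conjugate amplitude by $\tau n$:
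\begin{equation}
S(i\tau)=\frac1{N_c}\sum_{H,X}e^{i\tau\Lb_H}
\langle0|O_n^\dagger(\tau n)|H_{\mathbf r}X\rangle\langle H_{\mathbf 0}X|O_n(0)|0\rangle,
\qquad \mathbf r=\tau\nh .
\end{equation}
Here $H_{\mathbf r}$ has its static quark at $\mathbf r$, and $\Lb_H=M_H-m$. The two lightlike lines lie on the same ray. Choose a time $t_0$ with $\tau\ll t_0\ll1/\Lambda$. After $t_0$ the two amplitudes evolve with Hamiltonians that differ only in the position of the source,
\[
\mathcal H_{\mathbf r}=\mathcal H_{\mathbf 0}-\mathbf r\cdot\mathbf F+O(r^2),
\]
where $\mathbf F$ is the chromoelectric force on the heavy quark.

At zeroth order the evolution after $t_0$ cancels by unitarity. This leaves a closed Wilson loop of size $t_0$, whose power corrections are local condensates of dimension four or more. The recoil and finite energy of the radiated partons therefore give no linear term. At first order the late evolution and the phase leave the factor
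\begin{equation}
1-i\tau\Big(\nh\cdot\int_{t_0}^\infty dt\,\mathbf F(t)-\Lb_H\Big).
\label{late}
\end{equation}
Displacing the final hadron adds no phase at this order, because the mean momentum of its light constituents vanishes.

The correction in (\ref{late}) is already linear in $\tau$, so it can be evaluated with (i) and (ii). The force acts within the dipole of the heavy quark, and rotational invariance gives
\begin{equation}
\Big\langle\int dt\,\mathbf F(t)\Big\rangle=\mathcal P\,\nh_1 .
\end{equation}
In dimensional regularization $\mu$ takes the place of the cutoff $t_0$. Small times produce no further logarithmic mixing: there the mean force again has a local expansion, which contains no operator of dimension one. Averaging over the partner direction we obtain
\begin{equation}
\frac{\tilde D(N)}{\tilde D_{\PT}(N)}=1-\frac Nm\Big[C_1(N,\mu)\,\mathcal P(\mu)-\Lb\Big]+\dots,
\qquad \Lb=\sum_H\chi_{H,0}\Lb_H .
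\label{fact1}
\end{equation}
The impulse $\mathcal P$ obeys (\ref{RG}) with $L=1$. As usual, $\mathcal P$ and $\Lb$ must be defined with the renormalon prescription used for $\tilde D_{\PT}$. For a single gluon, linear corrections in heavy-quark production are known to amount to a momentum shift~\cite{MMNO}.

Eq.~(\ref{fact1}) can be tested on the $u=1/2$ renormalon of~\cite{GC} by giving the gluon a mass $m_g$ and keeping terms linear in it. The static self-energy gives $\Lb=-\alpha_sC_Fm_g/2$. The time-integrated force is the gradient of a Yukawa potential integrated along the lightlike line,
\[
\mathcal P=-\alpha_sC_F\int_0^\infty ds\,\partial_s\frac{e^{-m_gs}}{s}\;\to\;-\alpha_sC_Fm_g .
\]
On the other hand, one-gluon emission gives directly
\[
\langle n\cdot k\rangle=2\pi\alpha_sC_F\int\frac{d^3k}{(2\pi)^3}\frac1{\mathbf k^2+m_g^2}\;\to\;-\frac{\alpha_sC_Fm_g}{2}.
\]
This equals $\mathcal P-\Lb$, as required.

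\section{Two-Loop Exponentiation}
\label{twoloop}

The poles of $C_L$ come from soft radiation. We may therefore compute them in the eikonal theory, with any weight that tends to unity in the soft limit. We choose $e^{-sE}$, where $E$ is the total radiated energy. In $4-2\eps$ dimensions each parton comes with the measure
\begin{equation}
a_0\frac{dE_i}{E_i}\Big(\frac{\mu}{2E_i}\Big)^{2\eps}d\Omega_i,\qquad
d\Omega=\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\,(x\xb)^{-\eps}dx,
\end{equation}
times a normalized azimuthal average. Here $\xb=1-x$ and $a_0=a(1-b_0a/\eps)$. In intermediate steps $P_L$ stands for the Gegenbauer polynomial of the $(2-2\eps)$-sphere, with $P_L(1)=1$.

For two partons, let parton 1 be the partner. We use $E_1=tE$, $E_2=\tb E$, $\tb=1-t$, and
\begin{gather}
x=\frac{1-\nh\cdot\nh_1}{2},\qquad y=\frac{1-\nh\cdot\nh_2}{2},\qquad
\sigma=\frac{1-\nh_1\cdot\nh_2}{2},\nonumber\\
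\eta=y-x,\qquad Y=tx+\tb y,\qquad \ell=\ln x .
\end{gather}
The symbol $w$ without an argument means $w(x)$.

We first isolate the exponent. Let $W$ be $E_1^2E_2^2$ times the two-parton squared current, and let $a_0(\mu/2E)^{2\eps}V$ be the relative one-loop correction to (\ref{pattern}). Put
\[
p=P_L(\nh\cdot\nh_1)-1,\qquad I=\int d\Omega\,w,\qquad g=\int d\Omega\,w\,p .
\]
At second order $\ln C_L$ contains the averages of $Wp$ and $wVp$. It also contains two products of one-gluon integrals: $-Ig$ from the normalization of the average, and $-g^2/2$ from the logarithm. Convolution with $w$ on the sphere has eigenvalue $I+g$ on harmonics of rank $L$ and eigenvalue $I$ on constants. Applying it twice gives
\begin{equation}
\int d\Omega_1d\Omega_2\,A\,p=(I+g)^2-I^2=2Ig+g^2,\qquad A=w(y)\,w(\sigma).
\end{equation}
The two products thus replace $W$ by $W-A/2$. The energy measure is $(dE/E)\,dt/(t\tb)$, and by symmetry $A/(2t\tb)$ may be replaced by $A/t$. Therefore
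\begin{equation}
\ln C_L^{\rm bare}=-\int_0^\infty\frac{dE}{E}\,e^{-sE}\,\Gamma_L\big(a(2E),\eps\big),\qquad
\Gamma_L=\int d\Omega\,\big[1-P_L(1-2x)\big]\big(a\,w+a^2K\big),
\label{expo}
\end{equation}
where
\begin{equation}
K=\Big[\frac{W}{t\tb}-\frac At\Big]_{\rm av}+wV-\frac{b_0w}{\eps},\qquad
[G]_{\rm av}\equiv\int_0^1dt\,(t\tb)^{-2\eps}\int d\Omega_2\,G .
\label{Kdef}
\end{equation}
We shall find that $K$ is finite. We then renormalize $\ln C_L$ by subtracting the part of (\ref{expo}) with $2E<\mu$, taken at $s=0$. In this scheme the anomalous dimension in (\ref{RG}) is $\Gamma_L(a,0)$.

Next we need the matrix elements. Let $k=k_1+k_2$ and $J=v/(v\cdot k)-n/(n\cdot k)$. In the gauge $n\cdot e_i=0$ the colour-ordered two-gluon current~\cite{BG} is
\begin{equation}
\mathcal M=\frac{v\cdot e_1\;v\cdot e_2}{v\cdot k_1\;v\cdot k}
-\frac{J\cdot\big[(e_1\cdot e_2)(k_1-k_2)+2(k_2\cdot e_1)e_2-2(k_1\cdot e_2)e_1\big]}{2k_1\cdot k_2}.
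\end{equation}
Introduce the transverse vectors $q_i=k_{i\perp}/(n\cdot k_i)$ and $\Delta=q_1-q_2$. They satisfy $q_1^2=w(x)$, $q_2^2=w(y)$ and $\Delta^2=\sigma/(xy)$. In transverse polarization indices,
\begin{equation}
E_1E_2\,\mathcal M^{ij}=\tb\,q_1^iq_2^j-\frac{\tb y\,\Delta^iq_2^j+tx\,q_1^i\Delta^j}{\sigma}
+\delta^{ij}\,\frac{t\tb\,\eta}{2\sigma Y}.
\end{equation}
A light pair, whose antiquark is the partner, adds to the square of this tensor the term~\cite{CaGr}
\[
\rho\,E_1^2E_2^2\;\frac{2(J\cdot k_1)(J\cdot k_2)-J^2\,k_1\cdot k_2}{(k_1\cdot k_2)^2}.
\]
The sum is
\begin{equation}
\frac{W}{t\tb}=\frac{\tb}{t}A+\frac{t}{\tb}B+F_1+(1-\eps-\rho)F_2+\rho F_3,
\label{W}
\end{equation}
with
\begin{gather}
B=\frac{\xb}{\sigma y},\qquad
F_1=\frac1{2y}\Big[\frac{\eta\,(1-4t+2tx)}{\sigma Y}+\frac1Y-2\Big],\nonumber\\
F_2=\frac{t\tb\,\eta^2}{2\sigma^2Y^2},\qquad F_3=\frac{1-Y}{2\sigma Y}.
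\end{gather}
The one-loop soft current with one massive and one massless outgoing leg is given in Eqs.~(7), (8) and (15) of~\cite{BCM}. In our variables it yields
\begin{equation}
V=x^{-\eps}\Big[-\frac1{\eps^2}+\frac52\zeta_2-\frac{x\,\ell^2}{2\xb}+O(\eps)\Big].
\end{equation}
The integrand in (\ref{Kdef}) is then
\begin{equation}
\frac B\tb-(A+B)+F_1+(1-\eps-\rho)F_2+\rho F_3 .
\label{integrand}
\end{equation}

The first two terms need only the standard angular integrals~\cite{vN}
\begin{equation}
\int\frac{d\Omega_2}{y}=\int\frac{d\Omega_2}{\sigma}=-\frac1\eps+O(\eps),\qquad
\int d\Omega_2\,\frac{x}{\sigma y}=-\frac{2x^{-\eps}}{\eps}\Big[1+\eps^2\Big(\Li(\xb)-\frac32\zeta_2\Big)+O(\eps^3)\Big].
\end{equation}
The integrals of $(t\tb)^{-2\eps}$ times $1/\tb$, $1$ and $t\tb$ are, to the order needed,
\[
-\frac{1-4\zeta_2\eps^2}{2\eps},\qquad 1+4\eps,\qquad \frac16+\frac{5\eps}{9}.
\]
It follows that
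\begin{align}
[B/\tb]_{\rm av}+wV&=w\big(\Li(\xb)-3\zeta_2\big)-\tfrac12\ell^2,\label{I1}\\
[A+B]_{\rm av}&=-\frac{4w}{\eps}-16w+\frac{2(2-x)}{x}\,\ell+1 .\label{I2}
\end{align}

Each $F_i$ has one collinear singularity. We subtract it and integrate the remainder in four dimensions. There the azimuthal averages of $1/\sigma$ and $1/\sigma^2$ about $\nh$ are $1/|\eta|$ and $(x+y-2xy)/|\eta|^3$. Let $Y_1=1-t\xb$ be the value of $Y$ at $y=1$.

From $F_1$ we subtract $2w/y$. The $y$ integral of the remainder is
\[
\frac{2-x}{x}\,\big(\ln t+\ln Y_1+\ell\big)-\frac{\ln Y_1}{tx}.
\]
From $F_3$ we subtract $w/(2\sigma)$, and the $y$ integral of the remainder is $(\ell-\ln t-\ln Y_1)/(2x)$. Integrating over $t$ and restoring the subtractions gives
\begin{align}
[F_1]_{\rm av}&=-\frac{2w}{\eps}-8w+\frac{\Li(\xb)}{x}
+\frac{2-x}{x}\Big(\frac{1-2x}{\xb}\,\ell-2\Big),\label{I3}\\
[F_3]_{\rm av}&=-\frac{w}{2\eps}-w+1+\frac{\ell}{2x\xb}.\label{I4}
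\end{align}

From $F_2$ we subtract the same expression with $Y$ replaced by $x$. Taking the polar axis along $\nh_1$, the angular integral of the subtraction follows from
\[
\int d\Omega_2\,\frac{\eta^2}{\sigma^2}=(1-2x)^2-2x\xb\Big(\frac1\eps+2\Big).
\]
The $y$ integral of the remainder is
\[
-\frac{t}{2x^2}\big[T(Y_1)+T(tx)-2T(x)\big],\qquad
T(Y)=2x\xb\,\tb\Big(\ln Y-\frac xY\Big)+(1-2x)\Big(Y+\frac{x^2}{Y}\Big).
\]
Its integral over $t$ is
\[
f+\frac{3x-1}{6x}+\frac{4w}{9}-\frac{(1-2x)^2}{12x^2},\qquad f\equiv\frac{\ell+\xb}{6x\xb^2}.
\]
Hence
\begin{equation}
[F_2]_{\rm av}=-\frac{w}{6\eps}-\frac{11}{18}w+\frac13+f .
\label{I5}
\end{equation}

We now combine (\ref{I1})--(\ref{I5}) according to (\ref{integrand}). The poles add up to $(11/6-\rho/3)\,w/\eps$ and are cancelled by the coupling counterterm in (\ref{Kdef}). The two-loop kernel is
\begin{align}
K(x)={}&\frac{2-x}{x}\Big(\Li(\xb)-\frac{\ell}{\xb}\Big)-\frac{\ell^2}{2}
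+\Big(\frac{32}{9}-3\zeta_2\Big)w-\frac83+f\nonumber\\
&+\rho\,\Big(\frac{\ell}{2x\xb}-\frac{7}{18}w+\frac23-f\Big).
\label{K}
\end{align}

Besides the cancellation of poles there are two checks. For $x\to0$,
\begin{equation}
K(x)\to\frac1x\Big(\frac{67}{18}-\zeta_2-\frac59\rho-b_0\ln x\Big).
\end{equation}
This is the two-loop cusp anomalous dimension with the coupling taken at $k_\perp^2=4E^2x$~\cite{CMW}, neither of which was used as input. At $x=1$ no regulator is needed, and (\ref{integrand}) reduces to
\[
-1-\frac{\tb}{Y}+(1-\rho)\frac{t\tb}{2Y^2}+\rho\,\frac{\tb}{2Y}.
\]
Its integral over $t$ and $y$ is $-7/4+\rho/4$, in agreement with (\ref{K}).

Write $S_1(k)=\psi(k+1)+\gamma_E$. For every $L\ge1$ the anomalous dimensions are
\begin{equation}
\gamma_L^{(1)}=2S_1(L)-1,\qquad
\gamma_L^{(2)}=\int_0^1dx\,\big[1-P_L(1-2x)\big]K(x).
\end{equation}
For $L=1$ and $L=2$ the weights are $2x$ and $6x\xb$, and
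\begin{equation}
\gamma_1^{(2)}=2\zeta_2-\frac49+\rho\Big(\frac{11}{18}-\zeta_2\Big),\qquad
\gamma_2^{(2)}=\frac{215}{18}-2\zeta_2+\rho\Big(\zeta_2-\frac{37}{9}\Big).
\label{gam2}
\end{equation}

\section{Resummation}
\label{resum}

NLL accuracy also requires $C_L$ at one loop, for which we return to full QCD. In the quasi-collinear splitting function~\cite{CDT} the rest-frame angle and energy of the gluon are given by
\[
x=\frac{(1-z)^2m^2}{k_\perp^2+(1-z)^2m^2},\qquad 2E=\frac{m(1-z)}{zx},
\]
where $k_\perp$ is measured from the parent quark. In these variables the emission probability is
\begin{equation}
a\,dz\,dx\Big[\frac{z}{1-z}\,w+\frac{1-z}{2x}\Big].
\end{equation}
Virtual corrections and the collinear divergence at $x=0$ drop out of the average, since $P_L(1)=1$. We take the $N$-th moment and subtract (\ref{pattern}) for $2E<\mu$, with a common lower cutoff on $1-z$. This gives
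\begin{equation}
C_L=1-a\int_0^1dx\,(1-P_L)\Big[w\Big(\ln\frac{m}{\mu}-S_1(N)-\ell\Big)+\frac{1}{2xN(N+1)}\Big].
\end{equation}
For $L\ge1$ the remaining integrals are
\begin{gather*}
\int_0^1\frac{dx}{x}(1-P_L)=2S_1(L),\qquad
\int_0^1\frac{dx}{x}\,\ell\,(1-P_L)=-2S_1(L)^2,\\
\int_0^1dx\,\ell\,P_L=-\frac1{L(L+1)} .
\end{gather*}
Thus $C_L=1-a\,c_L(N,\mu)$, with
\begin{equation}
c_L=\gamma_L^{(1)}\Big(\ln\frac m\mu-S_1(N)\Big)+2S_1(L)^2-1+\frac1{L(L+1)}+\frac{S_1(L)}{N(N+1)} .
\end{equation}

The solution of (\ref{RG}) is $\chi_{H,L}(\mu)=\hat\chi_{H,L}\,a^{\kappa_L}(1+J_La+\dots)$, with $\kappa_L$ and $J_L$ given below, and likewise for $\mathcal P$. Inserting it in (\ref{factL}) and (\ref{fact1}) gives (\ref{resA}) and (\ref{resB}), with
\begin{gather}
U_L(N)=a(\mu)^{\kappa_L}\Big\{1+a(\mu)\big[J_L-c_L(N,\mu)\big]+O(a^2)\Big\},\qquad \mu\sim m/N,
\label{U}\\
\kappa_L=\frac{3N_c\,\big(2S_1(L)-1\big)}{11N_c-2n_f},\qquad
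J_L=\frac{\gamma_L^{(2)}}{2b_0}-\kappa_L\frac{b_1}{b_0}.\nonumber
\end{gather}
At large $N$ the hard factor cancels in $C_L$, so $U_L$ depends on $m$ and $N$ only through $m/N$. The scaling law of~\cite{GC} therefore holds for every multipole. For $L>0$, however, the scaling function is not a power series in $N\Lambda/m$. It vanishes logarithmically as $N\Lambda/m\to0$.

For the unpolarized spectrum, the constant in (\ref{GCform}) is replaced by
\begin{equation}
\epsilon_1\Lambda=\hat{\mathcal P}\,U_1(N)-\Lb .
\end{equation}
Since $\kappa_1=O(1/\beta_0)$, a constant is recovered in the large-$\beta_0$ limit. Once $\Lb$ is taken from the hadron masses there is still only one free parameter, but the shift is no longer rigid. For $n_f=N_c=3$ and large $N$,
\begin{equation}
U_1=a^{1/3}(1-1.29\,a),\qquad U_2=a^{2/3}(1-2.38\,a),\qquad a=a\big(me^{-\gamma_E}/N\big).
\end{equation}
Both the impulse and the alignment grow as the endpoint is approached.

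For the total alignment we set $N=1$ and $\mu=m$, so that $c_2=29/12$. Between the charm and bottom masses $n_f=4$, which gives $\kappa_2=18/25$ and $J_2=1.21$. The non-perturbative constant cancels in the ratio
\begin{equation}
\frac{(1-2w_{3/2})_b}{(1-2w_{3/2})_c}=
\Big(\frac{\alpha_s(m_b)}{\alpha_s(m_c)}\Big)^{18/25}
\Big\{1+1.20\,\big[a(m_c)-a(m_b)\big]\Big\},
\label{bc}
\end{equation}
up to terms of order $a^2$ and $\Lambda/m_c$. For $\alpha_s(m_b)=0.22$ and $\alpha_s(m_c)=0.35$ the ratio is $0.72$ at leading logarithmic accuracy and $0.77$ at NLL. Mass-independent parameters would give $1$. Tree-level emission leaves an unpolarized heavy quark unpolarized, so at this accuracy the helicity populations of the individual mesons follow from $w_{3/2}$ as in~\cite{FP}.

\section{Conclusions}

In planar QCD, the leading-power spin dependence of heavy-quark fragmentation and its linear power correction are controlled by one function, the distribution of the direction of the heavy quark's colour partner. We computed its evolution kernel to two loops, Eq.~(\ref{K}), and resummed all its multipoles to NLL accuracy, Eq.~(\ref{U}). The scaling variable $m/N$ of~\cite{GC} survives, but the coefficients run with it. The Falk--Peskin parameters tend to their isotropic values in the heavy-quark limit. The leading power correction is the difference between a running impulse and the scale-independent mass difference $\Lb$.

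The derivation rests on the factorization properties (i) and (ii), which we have used and not proved. It takes $N_c\to\infty$ before $m\to\infty$. At finite $N_c$, matrix elements with more Wilson lines enter, and we have not computed their effect. Power corrections to (\ref{bc}) may be sizeable for charm, and we have not made a fit to data. A comparison of the alignment of $B_2^*$ and $D_2^*$ mesons, moment by moment, would test the evolution directly.

\end{document}
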